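# An elementary proof of local asymptotic normality for supercritical spiked F-ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dharmawansa, Johnstone and Onatski showed that the spectrum of a high-dimensional F-ratio with one supercritical spike is locally asymptotically normal, with the largest eigenvalue as central statistic. We give a short, self-contained proof that treats covariance and non-centrality spikes together. The spike affects the spectrum only through one scalar F statistic, and the conditional likelihood given that statistic is an elementary function. An integration by parts locates the largest eigenvalue. One Taylor expansion then gives both its central limit theorem and the likelihood expansion. We use no contour integral, hypergeometric function, Stieltjes transform or limit theorem of random matrix theory.

## 1. The theorem and its background

Let $A$ and $B\sim W_p(m,\Sigma)$ be independent. For a unit vector $V$ and a spike $h\ge0$, consider two models.

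* **Setting 1.** $A\sim W_p\big(n,\Sigma^{1/2}(I_p+hVV')\Sigma^{1/2}\big)$.
* **Setting 2.** $A=Y'Y$, where $Y$ has $n$ independent Gaussian rows with covariance $\Sigma$, and $\Sigma^{-1/2}(\mathbb EY)'(\mathbb EY)\Sigma^{-1/2}=nhVV'$.

We observe the eigenvalues $\Lambda=(\lambda_1\ge\dots\ge\lambda_p)$ of $(B/m)^{-1}(A/n)$, whose law we denote by $P_h$. As $p\to\infty$, assume that $p/n\to c_1$ and $p/m\to c_2$, with $c_1,c_2\in(0,1)$. Put

$$
r=\sqrt{c_1+c_2-c_1c_2},\qquad \bar h=\frac{c_2+r}{1-c_2},\qquad
D=h-c_2(1+h),\qquad \kappa=1-\frac{c_1+c_2(1+h)^2}{h^2}.
$$

As a function of $h>0$, $\kappa$ is strictly increasing and vanishes at $\bar h$. For $h>\bar h$, define

$$
q=\begin{cases}r^2&\text{in Setting 1},\\[2pt]
c_1+c_2-\dfrac{c_1(h^2-c_1)}{(1+h)^2}&\text{in Setting 2},\end{cases}
\qquad \omega=\frac{2qh^2(1+h)^2}{D^2},\qquad \tau^2=\frac{\omega\kappa h^2}{D^2},
$$

$$
x_p=\frac{(h+p/n)(1+h)}{h-(1+h)p/m},\qquad \Delta=\sqrt p\,(\lambda_1-x_p).
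$$

**Theorem.** *Fix $h>\bar h$. For $\gamma\in\mathbb R$, write $\theta=\gamma/\omega$ and $L_p(\gamma)=dP_{h+\gamma/\sqrt p}/dP_h$. In both settings:*

*(a) Under $P_{h+\gamma/\sqrt p}$, $\ \Delta\Rightarrow N(\theta\tau^2,\tau^2)$.*

*(b) For every $\Gamma<\infty$,*

$$
\sup_{|\gamma|\le\Gamma}\Big|\log L_p(\gamma)-\theta\Delta+\tfrac12\theta^2\tau^2\Big|\longrightarrow0\quad\text{in }P_h\text{-probability}.
$$

*(c) The sequences $P_{h+\gamma/\sqrt p}$ and $P_h$ are mutually contiguous. The experiments $(P_{h+\theta\omega/\sqrt p})_{\theta\in\mathbb R}$ converge in Le Cam's sense to the Gaussian shift $(N(\theta\tau^2,\tau^2))_{\theta\in\mathbb R}$.*

### Previous results

This is the main result of Dharmawansa, Johnstone and Onatski [3]: their Lemmas 19 and 20, together with the one-spike case of their Proposition 11. In their notation, $n=n_1+1$ and $m=n_2$. They centre with $p/n_1$, which changes $x_p$ by $O(1/p)$. They write the limit family as $N(\theta,\tau^2)$, which is ours after rescaling the parameter.

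Their proof has two separate halves.

1. The central limit theorem for $\lambda_1$ uses limiting spectral distributions, convergence of the spectral edge, resolvents and a martingale central limit theorem. It also needs a rate estimate, their Lemma 7, whose proof is deferred to another work.
2. The likelihood expansion uses contour integral representations of hypergeometric functions of two matrix arguments, with a separate Laplace analysis for each setting. Setting 2 also needs uniform asymptotics of ${}_1F_1$ and identities checked by computer algebra.

A later working paper by the same authors [4], of which I have seen only the abstract, extends the theorem to several spikes. I know of no other proof of (b).

For a single Wishart matrix, the phase transition and the Gaussian fluctuations go back to Baik, Ben Arous and Péché [1] and Paul [10]. For F-ratios with covariance spikes, Nadakuditi and Silverstein [9] found the threshold, and Wang and Yao [12] proved central limit theorems for the outliers. Johnstone and Onatski [7] treat subcritical likelihood ratios, again by contour integrals.

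### What is new

The contribution is the proof. It covers the whole supercritical range, both settings, the exact constants and the uniform remainder. Beyond elementary Gaussian distribution theory, it uses only the ordinary central limit theorem, the continuity theorem for moment generating functions and, for (c), textbook Le Cam theory. The joint normality of several outliers, which [3] obtains as a by-product, is a separate result and is not treated here.

Some ingredients are familiar. Averaging the likelihood over the orthogonal group goes back to James [6]. Beta laws of eigenvector overlaps are used for large deviations by Biroli and Guionnet [2] and by Guionnet and Husson [5]. The integration by parts is in the style of Stein. Passing to the observed experiment from a richer one is in the spirit of Le Cam and Yang [8]. No theorem from these papers is needed.

Throughout, $p$ is large and $C$ denotes constants independent of $p$.

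## 2. Conditioning on a scalar F statistic

By invariance, take $\Sigma=I_p$ and $V=e_1$. Write

$$
A=Z\Pi Z',\qquad A+B=ZZ',
$$

where $Z$ is $p\times(n+m)$ and $\Pi$ projects onto the first $n$ coordinates. The rows $z_1,\dots,z_p$ of $Z$ are independent and standard Gaussian, with one exception. The first $n$ coordinates of $z_1$ have law $N(0,(1+h)I_n)$ in Setting 1 and $N(\sqrt{nh}\,e_1,I_n)$ in Setting 2.

Let $\mathcal L$ be the row space of $Z$. The numbers $n\lambda_j/(m+n\lambda_j)$ are the eigenvalues of the quadratic form $|\Pi x|^2$ on $\mathcal L$. Let $\ell$ be the largest, which is almost surely simple, and let $w\in\mathcal L$ be a corresponding unit eigenvector. With $v=z_1/|z_1|$, put

$$
y=|\Pi v|^2=\frac{A_{11}}{A_{11}+B_{11}},\qquad t=\langle v,w\rangle^2 .
$$

Write $v=\pm\sqrt t\,w+\sqrt{1-t}\,v_\perp$, with $v_\perp\in\mathcal L$ a unit vector orthogonal to $w$, and set $s=|\Pi v_\perp|^2$. Then $y=t\ell+(1-t)s$. Almost surely $0\le s<y<\ell\le1$, and

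$$
\frac{y-s}{\ell-y}=\frac t{1-t},\qquad t(\ell-y)\le y-s\le t. \tag{1}
$$

Let $\eta=(\Lambda,s)$. Any two pairs (rank-$n$ projection, unit vector) with the same $y$ differ by an orthogonal map, and such maps preserve the law of $z_2,\dots,z_p$. Hence the conditional law of $\eta$ given $z_1$ depends only on $y$. Call it $K_y$, with expectation $\mathbb E_y$. **The kernel $K_y$ depends neither on $h$ nor on the setting**, so we may compute it at $h=0$.

**Lemma 1.** *Let $\mu$ be the law of $\eta$ at $h=0$. For almost every $y\in(0,1)$, $K_y$ has $\mu$-density*

$$
k_y(\eta)=c_p(\eta)\,(y-s)^{-1/2}e^{\varphi(y)}\,\mathbf 1\{s<y<\ell\},
$$

*where $c_p(\eta)$ does not depend on $y$, and*

$$
\varphi(y)=\tfrac{p-3}2\log(\ell-y)-\tfrac{n-2}2\log y-\tfrac{m-2}2\log(1-y).
$$

*Proof.* Let $h=0$. By rotation invariance, given $\mathcal L$, the vector $v$ is uniform on the unit sphere of $\mathcal L$. So $t\sim\mathrm{Beta}(\frac12,\frac{p-1}2)$, independently of $(\mathcal L,v_\perp)$ and hence of $\eta$.

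Given $\eta$, the variable $y=s+t(\ell-s)$ therefore has density proportional to $(y-s)^{-1/2}(\ell-y)^{(p-3)/2}$ on $(s,\ell)$. Its unconditional law is $\mathrm{Beta}(\frac n2,\frac m2)$. Apply Bayes' formula. ∎

Since $y$ has a density under every $h$, null sets of values of $y$ will not matter.

The function $\varphi$ involves the spectrum only through $\ell$, which is why $\lambda_1$ carries all the local information. Its derivative is

$$
\varphi'(y)=\frac{p-3}2\Big(\frac1{d_p(y)}-\frac1{\ell-y}\Big),
\qquad
\frac1{d_p(y)}=\frac1{p-3}\Big(\frac{m-2}{1-y}-\frac{n-2}{y}\Big). \tag{2}
$$

It vanishes when $\ell$ equals $\rho_p(y):=y+d_p(y)$. The limits of $d_p$ and $\rho_p$ are given by

$$
\frac1{d(y)}=\frac1{c_2(1-y)}-\frac1{c_1y},\qquad \rho(y)=y+d(y).
$$

For $h>0$, define $y(h)$ by $y/(1-y)=(1+h)c_2/c_1$. At $y=y(h)$, substitution gives

$$
\frac dy=\frac{c_1}h,\qquad \frac d{1-y}=\frac{c_2(1+h)}h,\qquad
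\rho'=1-\frac{d^2}{c_1y^2}-\frac{d^2}{c_2(1-y)^2}=\kappa, \tag{3}
$$

$$
1-\rho=\frac{(1-y)D}h,\qquad
\frac{c_1}{c_2}\,\frac{\rho}{1-\rho}=\frac{(h+c_1)(1+h)}{D}. \tag{4}
$$

Put $\bar y=y(\bar h)$ and $\bar\rho=\rho(\bar y)$. On $(\bar y,1)$, $d$ is positive and $\rho$ increases strictly from $\bar\rho$ to $1$. In particular, $D>0$ for $h>\bar h$. On compact subsets of $(\bar y,1)$, $d_p\to d$ and $d_p'\to d'$ uniformly.

## 3. Locating the largest eigenvalue

Let $X=\ell-\rho_p(y)$ and $X_+=\max(X,0)$.

**Lemma 2.** *For every compact interval $J\subset(\bar y,1)$,*

$$
\int_J\mathbb E_y[tX^2]\,dy\to0,\qquad \int_J\mathbb E_y[X_+^2]\,dy\to0 .
$$

*Proof.* Let $\chi(y)\ge0$ be smooth, equal to $1$ on $J$, and supported in a compact interval $J'\subset(\bar y,1)$. Let $\psi$ be either $\chi X$ or $\chi X_+^2$.

For fixed $\eta$, the function $y\mapsto(y-s)\psi k_y$ is absolutely continuous on $[s,\ell]$ and vanishes at both ends. Integrate its derivative over $y$, and then over $\mu$. By (1) and (2),

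$$
\int\mathbb E_y\Big[\frac\psi2+\frac{p-3}{2d_p(y)}\,\frac t{1-t}\,X\psi\Big]dy
=-\int\mathbb E_y\big[(y-s)\,\partial_y\psi\big]\,dy. \tag{5}
$$

Exchanging the integrals is legitimate because $X\psi\ge0$, while $\psi$ and $\partial_y\psi$ are bounded uniformly in $p$.

With $\psi=\chi X$, identity (5) gives $\int_J\mathbb E_y[tX^2]\,dy\le C/p$.

With $\psi=\chi X_+^2$, drop the second term on the left of (5), and use $y-s\le t$ and $|\partial_y\psi|\le C|X|$. This gives

$$
\int_J\mathbb E_y[X_+^2]\,dy\le C\int_{J'}\mathbb E_y[t|X|]\,dy .
$$

The right side tends to $0$ by Cauchy–Schwarz and the first claim, applied to $J'$. ∎

Thus either the overlap $t$ is small or $\ell$ is close to $\rho(y)$. A continuity argument excludes the first possibility.

**Lemma 3.** *Let $y_p\to y_*\in(\bar y,1)$. There are $\delta>0$ and $\varepsilon_p\to0$ such that the event*

$$
E_p=\{\,|\ell-\rho(y_*)|\le\varepsilon_p,\ \ s\le y_*-\delta\,\}
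$$

*satisfies $K_y(E_p)\ge1-\varepsilon_p$ for almost every $y$ with $|y-y_p|\le p^{-1/4}$.*

*Proof.* We realize all the $K_y$ on one probability space by keeping the subspace fixed and turning the projection. Take $v=e_1$ and $\mathcal L=\operatorname{span}(e_1,z_2,\dots,z_p)$. Let

$$
\Pi_y=\Pi^\circ+\xi_y\xi_y',\qquad \xi_y=\sqrt y\,e_1+\sqrt{1-y}\,e_2,
$$

where $\Pi^\circ$ projects onto $\operatorname{span}(e_3,\dots,e_{n+1})$. Then $\Pi_y$ is a rank-$n$ projection with $|\Pi_yv|^2=y$, so it produces the law $K_y$. With maxima taken over unit vectors $x\in\mathcal L$, put

$$
\ell(y)=\max_x\big(|\Pi^\circ x|^2+\langle\xi_y,x\rangle^2\big),\qquad
\beta=\max_x|\Pi^\circ x|^2 .
$$

Clearly $\ell(y)\ge\max(\beta,y)$. On each compact subinterval of $(0,1)$, $\ell(\cdot)$ is Lipschitz with a nonrandom constant independent of $p$.

Testing the eigenvector equation against $e_1\in\mathcal L$ gives $\sqrt y\,\langle\xi_y,w\rangle=\ell\langle e_1,w\rangle$. Therefore $\ell=|\Pi^\circ w|^2+\ell^2t/y\le\beta+t/y$, that is,

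$$
t\ge y\,(\ell(y)-\beta)\ge0. \tag{6}
$$

Since $\beta-\rho_p(y)\le X$ for every $y$, the second claim of Lemma 2, applied to intervals arbitrarily close to $\bar y$, gives

$$
\beta\le\bar\rho+o_P(1). \tag{7}
$$

Now choose $J=[a,b]\subset(\bar y,1)$ with $a<y_*<b$ and $b>\bar\rho$. Consider

$$
g(y)=(\ell(y)-\beta)\,(\ell(y)-\rho(y))^2\ge0 .
$$

By (6) and the first claim of Lemma 2, $\mathbb E\int_Jg\to0$. Since $g$ is Lipschitz on $J$ uniformly in $p$, it follows that $\sup_Jg=o_P(1)$.

Fix a level $c$ with $\bar\rho<c<\min(\rho(a),b)$. If $\ell(y)=c$ for some $y\in J$, then $g(y)\ge(c-\beta)(\rho(a)-c)^2$. By (7), this happens with probability tending to $0$. But $\ell(\cdot)$ is continuous and $\ell(b)\ge b>c$. So, with probability tending to $1$, $\ell>c$ throughout $J$. Using (7) and $\sup_Jg=o_P(1)$ once more,

$$
\inf_J(\ell-\beta)\ge c-\bar\rho-o_P(1),\qquad \sup_J|\ell-\rho|=o_P(1).
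$$

Finally, (1) and (6) give $y-s\ge y(\ell-\beta)(\ell-y)$. With probability tending to $1$, the right side exceeds $2\delta$ throughout $J$, where $\delta=\frac13a(c-\bar\rho)\min_Jd$. The lemma follows by letting $\varepsilon_p\to0$ slowly enough. ∎

## 4. The kernel is locally a Gaussian shift

From now on fix $h>\bar h$, and define $y_p$ by $y_p/(1-y_p)=(1+h)n/m$. Then $y_p\to y_*:=y(h)>\bar y$. Write $d=d(y_*)$ and put

$$
S=\frac{p-3}{2\sqrt p}\Big(\frac1{d_p(y_p)}-\frac1{\ell-y_p}\Big),\qquad
I=\frac{\kappa}{2d^2}>0,\qquad \nu=k_{y_p}\mathbf 1_{E_p}.
$$

The statistic $S$ is a function of $\lambda_1$ alone. By (2), it equals $\varphi'(y_p)/\sqrt p$ on $E_p$.

**Lemma 4.** *Uniformly for $u$ in bounded sets, outside a Lebesgue null set,*

$$
\int\big|k_{y_p+u/\sqrt p}-e^{uS-u^2I/2}\,\nu\big|\,d\mu\to0. \tag{8}
$$

*Moreover, the distribution of $S$ under the measure $\nu\,d\mu$ converges weakly to $N(0,I)$.*

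*Proof.* Let $y=y_p+u/\sqrt p$. Uniformly on $E_p$ and for bounded $u$, we have $s<y<\ell$ for large $p$, and $(y-s)/(y_p-s)\to1$. With the same uniformity, (2) and (3) give

$$
\frac{\varphi''(y)}p=-\frac{p-3}{2p}\Big(\frac{d_p'(y)}{d_p(y)^2}+\frac1{(\ell-y)^2}\Big)\longrightarrow-\frac{\rho'(y_*)}{2d^2}=-I .
$$

Taylor's formula therefore gives, with a uniform $o(1)$,

$$
e^{uS-u^2I/2}\,\nu=(1+o(1))\,k_y\mathbf 1_{E_p}.
$$

Since $k_y$ is a probability density and $K_y(E_p)\ge1-\varepsilon_p$, this proves (8).

In particular, $\int e^{uS}\nu\,d\mu\to e^{u^2I/2}$ for almost every $u$. By convexity in $u$, this holds for every $u$. Taking $u=0$ shows that $\nu\,d\mu$ has mass $1+o(1)$. The continuity theorem for moment generating functions gives the second claim. ∎

## 5. Proof of the theorem

It remains to average the kernel over the law of $y$. Fix $\Gamma>0$, and let $\pi_\gamma$ be the law of $\sqrt p\,(y-y_p)$ when the spike is $h+\gamma/\sqrt p$.

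### Step 1. Two facts about the scalar statistic

This is the only step in which the two settings are analysed separately.

We have $y/(1-y)=A_{11}/B_{11}$, where $B_{11}\sim\chi^2_m$ is independent of $A_{11}$. At spike $h$, $A_{11}$ is $(1+h)\chi_n^2$ in Setting 1 and $\chi_n^2(nh)$ in Setting 2. Its mean is $n(1+h)$, and its variance is $2n(1+h)^2$ or $2n(1+2h)$, respectively. By the central limit theorem and the delta method, whenever $\gamma_p\to\gamma$,

$$
\pi_{\gamma_p}\Rightarrow N(\alpha\gamma,\sigma^2),\qquad
\alpha=\frac{y_*(1-y_*)}{1+h},\qquad \sigma^2=2y_*^2(1-y_*)^2q_0. \tag{9}
$$

Here $q_0=c_1+c_2$ in Setting 1, and $q_0=c_1+c_2-c_1h^2/(1+h)^2$ in Setting 2.

The second fact, needed only for the supremum in (b), is

$$
\pi_\gamma\le C(\pi_{-\Gamma}+\pi_\Gamma)\qquad\text{for }|\gamma|\le\Gamma. \tag{10}
$$

To see this, note that up to a term free of $h$, the log density of $z_1$ has the form $\vartheta T(z_1)+nH(\vartheta)$. In Setting 1, $\vartheta=1/(1+h)$ and $H=\frac12\log\vartheta$. In Setting 2, $\vartheta=\sqrt h$ and $H=-\vartheta^2/2$.

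As $\gamma$ runs over $[-\Gamma,\Gamma]$, $\vartheta$ runs over an interval of length $O(p^{-1/2})$. On that interval the log density differs from its chord by $O(n/p)=O(1)$, uniformly in $z_1$. So the density is at most $C$ times the larger of the two endpoint densities, which implies (10).

### Step 2. Averaging

At spike $h+\gamma/\sqrt p$, the $\mu$-density of $\eta$ is

$$
f_\gamma=\int k_{y_p+u/\sqrt p}\;\pi_\gamma(du).
$$

Define

$$
G_\gamma(S)=\int e^{uS-u^2I/2}\,N(\alpha\gamma,\sigma^2)(du).
$$

As a function of $S$, the integrand is the density of $N(uI,I)$ with respect to $N(0,I)$. Hence $G_\gamma$ is the density, with respect to $N(0,I)$, of

$$
Q_\gamma=N(I\alpha\gamma,\ I+I^2\sigma^2).
$$

We claim that for every $R<\infty$,

$$
\int_{\{|S|\le R\}}\ \sup_{|\gamma|\le\Gamma}\big|f_\gamma-G_\gamma(S)\,\nu\big|\,d\mu\to0. \tag{11}
$$

For $|S|\le R$, the functions $u\mapsto e^{uS-u^2I/2}$ are uniformly bounded and uniformly Lipschitz on $\mathbb R$. By (9), their $\pi_\gamma$-integrals converge to $G_\gamma(S)$, uniformly in $|S|\le R$ and $|\gamma|\le\Gamma$. By (10), the left side of (11) is therefore at most

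$$
o(1)+C\int\Big[\int_{\{|S|\le R\}}\big|k_{y_p+u/\sqrt p}-e^{uS-u^2I/2}\nu\big|\,d\mu\Big](\pi_{-\Gamma}+\pi_\Gamma)(du).
$$

Outside a null set of $u$, the bracket is bounded, and by (8) it tends to $0$ uniformly on bounded sets. The measures $\pi_{\pm\Gamma}$ are absolutely continuous and tight. This proves (11).

Integrating (11) against a continuous, compactly supported function of $S$, and using Lemma 4, gives

$$
S\Rightarrow Q_\gamma\quad\text{under }P_{h+\gamma/\sqrt p}. \tag{12}
$$

### Step 3. The likelihood ratio

Let a bar denote integration over $s$ given $\Lambda$ under $\mu$, so that $L_p(\gamma)=\bar f_\gamma/\bar f_0$. Since $S$ is a function of $\Lambda$, (11) remains true with $\bar f_\gamma$ and $\bar\nu$ in place of $f_\gamma$ and $\nu$. Thus

$$
\int_{\{|S|\le R\}}\ \sup_{|\gamma|\le\Gamma}\Big|L_p(\gamma)-G_\gamma(S)\frac{\bar\nu}{\bar f_0}\Big|\,dP_h\to0 .
$$

By (12), $S$ is tight, so the supremum is $o_P(1)$ under $P_h$. The case $\gamma=0$ shows that $G_0(S)\bar\nu/\bar f_0=1+o_P(1)$. The ratio $G_\gamma(S)/G_0(S)$ is positive and continuous in $(\gamma,S)$. We conclude that

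$$
\sup_{|\gamma|\le\Gamma}\Big|\log L_p(\gamma)-\log\frac{dQ_\gamma}{dQ_0}(S)\Big|=o_P(1). \tag{13}
$$

### Step 4. From $S$ to $\lambda_1$

For bounded $S$, the definition of $S$ gives

$$
\sqrt p\,\big(\ell-\rho_p(y_p)\big)=2d^2S+o(1).
$$

Recall that $\lambda_1=(m/n)\,\ell/(1-\ell)$. At $\ell=\rho_p(y_p)$, this expression equals $x_p+O(1/p)$. Indeed, $d_p$ is the function $d(\cdot)$ with $c_1,c_2$ replaced by $p/n+O(1/p)$ and $p/m+O(1/p)$, and the identity (4) also holds with $p/n,p/m$ in place of $c_1,c_2$.

The delta method, (4) and (12) now give, under each $P_{h+\gamma/\sqrt p}$,

$$
\Delta=2d^2M\,S+o_P(1),\qquad
M=\frac{c_1/c_2}{(1-\rho(y_*))^2}=\frac{(1+h)h^2}{y_*(1-y_*)D^2}. \tag{14}
$$

Since $2d^2I=\kappa$, multiplication by $2d^2M$ sends $Q_\gamma$ to the normal law with mean

$$
M\kappa\alpha\gamma=\frac{\kappa h^2\gamma}{D^2}=\theta\tau^2
$$

and variance

$$
M^2(2d^2\kappa+\kappa^2\sigma^2)
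=\frac{2\kappa(1+h)^2h^4}{D^4}\Big[\frac{(c_1+c_2(1+h))^2}{h^2}+\kappa q_0\Big].
$$

Here we used $\frac d{y_*(1-y_*)}=\frac d{y_*}+\frac d{1-y_*}$ and (3). Expanding the square shows that

$$
(c_1+c_2(1+h))^2+\big(h^2-c_1-c_2(1+h)^2\big)(c_1+c_2)=r^2h^2 .
$$

So the bracket equals $r^2$ in Setting 1, and $r^2-\kappa c_1h^2/(1+h)^2$ in Setting 2. In both cases it equals $q$, and the variance is $\tau^2$.

Part (a) now follows from (12) and (14). Rescaling an observation does not change its likelihood ratio, so

$$
\log\frac{dQ_\gamma}{dQ_0}(S)=\theta\,(2d^2MS)-\tfrac12\theta^2\tau^2 .
$$

Together with (13) and (14), this proves (b).

Finally, by (a) and (b), the likelihood ratios converge jointly in law under $P_h$ to those of $(N(\theta\tau^2,\tau^2))_{\theta\in\mathbb R}$. These limits are positive and have mean one. Le Cam's first lemma gives mutual contiguity, and convergence of the experiments follows [11, Lemma 6.4 and Theorem 9.4]. This proves (c). ∎

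## References

1. J. Baik, G. Ben Arous and S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33 (2005), 1643–1697.
2. G. Biroli and A. Guionnet. Large deviations for the largest eigenvalues and eigenvectors of spiked random matrices. arXiv:1904.01820.
3. P. Dharmawansa, I. M. Johnstone and A. Onatski. Local asymptotic normality of the spectrum of high-dimensional spiked F-ratios. arXiv:1411.3875 (2014).
4. P. Dharmawansa, I. M. Johnstone and A. Onatski. Same title. Cambridge Working Papers in Economics 1807 (2018).
5. A. Guionnet and J. Husson. Asymptotics of $k$ dimensional spherical integrals and applications. arXiv:2101.01983.
6. A. T. James. Distributions of matrix variates and latent roots derived from normal samples. *Ann. Math. Statist.* 35 (1964), 475–501.
7. I. M. Johnstone and A. Onatski. Testing in high-dimensional spiked models. *Ann. Statist.* 48 (2020); arXiv:1509.07269.
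8. L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. *Ann. Statist.* 16 (1988), 483–520.
9. R. R. Nadakuditi and J. W. Silverstein. Fundamental limit of sample generalized eigenvalue based detection of signals in noise using relatively few signal-bearing and noise-only samples. *IEEE J. Sel. Top. Signal Process.* 4 (2010), 468–480.
10. D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* 17 (2007), 1617–1642.
11. A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.
12. Q. Wang and J. Yao. Extreme eigenvalues of large-dimensional spiked Fisher matrices with application. *Ann. Statist.* 45 (2017), 415–460.
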